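# Traces of the Vorticity and Uniform Friction Estimates for Navier–Stokes Flows in Lipschitz Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a viscous incompressible flow with a no-slip wall, a formal argument of Vasseur and Yang predicts that the energy dissipation controls the wall shear stress in $L^{3/2}$, uniformly in the viscosity. They established this for certain local averages of the stress, in weak $L^{3/2}$, on smooth walls. We prove the estimate for the stress itself and in the strong norm, up to an additive term that vanishes with the viscosity. The result covers every weak solution with finite dissipation in any bounded three-dimensional Lipschitz domain with connected boundary. We also show that Kato's condition on the dissipation near the wall forces the skin friction to vanish strongly in $L^{3/2}$. Both results come from a multiplicative trace inequality for the Stokes system.

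*Keywords:* Trace inequality; Boundary vorticity; Navier–Stokes equations; Lipschitz domain; Inviscid limit.

*MSC:* 35Q30, 76D05, 76D07, 46E35.

## 1. Introduction

In [18], Vasseur and Yang derive by a formal computation the inequality
$$
\int_0^T\!\!\int_{\partial\Omega}|\nu\omega|^{3/2}\lesssim D,\qquad D:=\nu\int_0^T\!\!\int_\Omega|\nabla u|^2, \tag{1.1}
$$
for the vorticity $\omega=\operatorname{curl}u$ of a Navier–Stokes flow with viscosity $\nu$ and no-slip boundary condition. What they prove, in a periodic channel [18] and in smooth bounded domains [19], is weaker in two respects. The vorticity is replaced by its averages over a partition that depends on the solution, and $L^{3/2}$ is replaced by $L^{3/2,\infty}$. The purpose of this paper is to remove both losses, together with the smoothness of the wall.

Throughout, $\Omega\subset\mathbb R^3$ is a bounded Lipschitz domain with connected boundary $\Gamma$ and outer normal $n$. We set
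$$
d(x)=\operatorname{dist}(x,\Gamma),\qquad \Omega_r=\{x\in\Omega:d(x)<r\}.
$$
The closures of the solenoidal test fields $C^\infty_{c,\sigma}(\Omega)$ in $L^q$ and in $H^1$ are denoted by $L^q_\sigma$ and $V$.

Let $0<T<\infty$, $u_0\in L^2_\sigma$ and $F\in L^1(0,T;L^{3/2}(\Omega))$. A field $u\in L^2(0,T;V)$ is a *weak solution of the Stokes system* with data $(u_0,F)$ if
$$
\int_0^T\!\!\int_\Omega(-u\cdot\partial_t\varphi+\nu\nabla u:\nabla\varphi)=\int_0^T\!\!\int_\Omega F\cdot\varphi+\int_\Omega u_0\cdot\varphi(0) \tag{1.2}
$$
for all $\varphi\in C^1([0,T];V)$ with $\varphi(T)=0$. It is a *weak solution of the Navier–Stokes equations* if (1.2) holds with $F=-u\cdot\nabla u$. This class contains all Leray–Hopf solutions, and no energy inequality is required.

The traces of $\partial_nu$ and $\omega$ on the wall are defined in Section 2.3, at first only as distributions in time. Each estimate below includes the assertion that they are functions. In that case $|\omega|=|\partial_nu|$ on the wall.

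**Theorem 1.1 (Boundary vorticity estimate).** *There is a constant $C$, depending only on $\Omega$, such that every weak solution of the Navier–Stokes equations satisfies*
$$
\int_{t_0}^T\!\int_\Gamma|\nu\omega|^{3/2}\le C\Big(D+\frac{\nu}{t_0}\Big),\qquad 0<t_0<T.
$$
*If $u_0/d\in L^1(\Omega)$, then also*
$$
\int_0^T\!\!\int_\Gamma|\nu\omega|^{3/2}\le C\big(D+\nu\|u_0/d\|_{L^1(\Omega)}\big).
$$

This theorem is a consequence of a linear statement.

**Theorem 1.2 (Trace inequality for the Stokes system).** *With $C=C(\Omega)$, every solution of (1.2) satisfies*
$$
\int_0^T\!\!\int_\Gamma|\nu\partial_nu|^{3/2}\le C D^{1/2}\Big(\nu\|F/d\|_{L^1((0,T)\times\Omega)}+\nu\|u_0/d\|_{L^1(\Omega)}\Big)^{1/2}.
$$

The estimate can be sharpened in terms of the dissipation in a layer, $D_\delta:=\nu\int_0^T\int_{\Omega_\delta}|\nabla u|^2$.

**Theorem 1.3 (Boundary layer estimate).** *With $C=C(\Omega)$, every weak solution of the Navier–Stokes equations satisfies, for $\delta,\varepsilon\in(0,1]$ and $0<t_0<T/2$,*
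$$
\int_{t_0}^{T-t_0}\!\!\int_\Gamma|\nu\omega|^{3/2}\le C(D_\delta+\varepsilon^2D)^{1/2}\Big(D+\frac\nu{t_0}\Big)^{1/2}+CT^{1/4}\Big(\frac{\nu D_\delta}{\varepsilon\delta}\Big)^{3/4}.
$$

**Corollary 1.4 (Skin friction in the inviscid limit).** *Let $u^\nu$, $\nu\to0$, be a sequence of weak solutions of the Navier–Stokes equations whose dissipations $D^\nu$ are bounded.*

*(a) Along a subsequence, $\nu\partial_nu^\nu$ converges weakly in $L^{3/2}((t_0,T)\times\Gamma)$, for every $t_0>0$, to a function $\tau$ with $\int_0^T\int_\Gamma|\tau|^{3/2}\le C\liminf D^\nu$.*

*(b) If Kato's condition $D^\nu_{c\nu}\to0$ holds for some $c>0$, then $\nu\partial_nu^\nu\to0$ strongly in $L^{3/2}_{\rm loc}((0,T)\times\Gamma)$.*

Section 2 reviews earlier work and collects notation and tools. Section 3 extends tangential $L^3$ data from the wall into the domain and decomposes the extension. Section 4 proves the trace inequality for $\nu=1$, and Section 5 deduces the results above by scaling. Section 6 discusses their scope. Some technical proofs are placed in Appendix A.

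## 2. Motivation and Notation

### 2.1. Wall friction and the inviscid limit

Kato [12] showed that, in a smooth domain, Navier–Stokes flows converge to a given smooth Euler flow exactly when $D_{c\nu}\to0$. Criteria in terms of weak limits of the vorticity at the wall appear in [1, 13]. Quan and Eyink [14] study the limiting skin friction on a smooth body as a distribution. An a priori bound for the friction in a Lebesgue space is harder to obtain. Maximal regularity, with $u\cdot\nabla u$ treated as a force, gives a bound that degenerates as $\nu\to0$ [19].

Vasseur and Yang avoid this degeneration by a blow-up argument. The averaging in their theorem comes from the pressure, which carries fast oscillations in time from the bulk to the wall. Because of this effect, local boundary regularity fails for the nonstationary Stokes system [11]. Yang [20] obtains an $L^{3/2,\infty}$ estimate without averaging on interior surfaces, but it does not reach the wall. The formal derivation of (1.1) passes through $\nabla^2\omega\in L^1$, and such smoothness fails near reentrant edges even for steady Stokes flow.

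We argue by duality and use no derivative of $u$ beyond the first. The pairing of $\partial_nu$ with a tangential field $g\in L^3$ equals $-\iint F\cdot E$, where $E$ solves the backward Stokes system with boundary value $g$. We split $E$ into a part bounded by a multiple of $1/d$ and a part that is an admissible test field of controlled energy. The main difficulty is the nonlocal potential flow contained in $E$. It is handled by a stopping rule in the time variable alone, applied separately at each point of the wall.

### 2.2. Linear theory in Lipschitz domains

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $\Omega$ and on fixed orders of differentiation or decay. Fields on $\Omega$ are extended by zero. The space $L^q_\sigma$ consists of the $L^q$ fields whose extension is divergence free in $\mathbb R^3$. The orthogonal projection of $L^2(\Omega)$ onto $L^2_\sigma$ is $\mathbb P$. We set
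$$
|v|_{m,r}=\sum_{l\le m}r^l|\nabla^lv|,\qquad L^3_{\tan}=\{g\in L^3(\Gamma)^3:g\cdot n=0\}.
$$

The nontangential maximal function is $Nv(z)=\sup\{|v(x)|:x\in\Omega,\ |x-z|<\kappa d(x)\}$, with $\kappa$ fixed and large. For $q=2,3$, $z\in\Gamma$ and $r>0$ we have the standard inequalities
$$
\|v/d\|_{L^q(\Omega_r)}\lesssim\|\nabla v\|_{L^q(\Omega_{Cr})}\qquad(v\in W^{1,q}_0), \tag{2.1}
$$
$$
\int_{\Omega\cap B(z,r)}|v|^q\lesssim r\int_{\Gamma\cap B(z,Cr)}(Nv)^q,\qquad \|v\|_{L^q(\Omega_r)}\lesssim r^{1/q}\|Nv\|_{q}. \tag{2.2}
$$
We also use Carleson's inequality for a measure $\mu\ge0$ on $\Omega$:
$$
\int_\Omega|v|\,d\mu\lesssim\|Nv\|_{L^1(\Gamma)}\sup_{z\in\Gamma,\,r>0}r^{-2}\mu(B(z,r)). \tag{2.3}
$$

The following published results are used without proof.

**(P1)** (Fabes–Kenig–Verchota [8], Shen [15].) Let $g\in L^3(\Gamma)^3$ with $\int_\Gamma g\cdot n=0$. The system $-\Delta v+\nabla q=0$, $\operatorname{div}v=0$ has a unique velocity $v=Sg$ with nontangential limit $g$ and $Nv\in L^3$. Moreover $\|NSg\|_3\lesssim\|g\|_3$.

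**(P2)** ([8].) If in addition $g\in W^{1,2}(\Gamma)$, then $Sg$ is the $H^1$ solution, $N\nabla v$ and $Nq$ lie in $L^2(\Gamma)$, and $\nabla v$ and $q$ have nontangential limits almost everywhere.

**(P3)** (Shen [16], Tolksdorf [17].) The Stokes operator $A$ on $L^3_\sigma$ is invertible. For $|\arg\lambda|\le3\pi/4$ and $f\in L^3_\sigma$, the field $v=(\lambda+A)^{-1}f$ lies in $W^{1,3}_0$, and
$$
(1+|\lambda|)\|v\|_3+(1+|\lambda|)^{1/2}\|\nabla v\|_3\lesssim\|f\|_3 .
$$
The gradient bound follows from the resolvent bound of [16] and the identity $\operatorname{dom}(A^{1/2})=W^{1,3}_{0,\sigma}$ of [17].

**(P4)** (Dahlberg–Kenig [6].) Let $a$ have mean zero on $\Gamma$, be supported in a surface ball of radius $r$, and satisfy $|a|\le r^{-2}$. Then the harmonic function $h\in H^1(\Omega)$ with $\partial_nh=a$ satisfies $\|N\nabla h\|_{L^1(\Gamma)}\lesssim1$.

By (P1), (2.2) and the divergence theorem, $S$ maps $L^3_{\tan}$ into $L^3_\sigma$, and
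$$
\|Sg\|_{L^3(\Omega_r)}\lesssim r^{1/3}\|g\|_3. \tag{2.4}
$$

### 2.3. The trace of the vorticity

**Lemma 2.1.** *Let $v\in V$ solve $-\Delta v+\nabla q=f\in L^{3/2}(\Omega)$. Then $\nabla v$ has a trace in $L^2(\Gamma)$. This trace equals $\partial_nv\otimes n$, the field $\partial_nv$ is tangential, and*
$$
\int_\Gamma\partial_nv\cdot g=-\int_\Omega f\cdot Sg,\qquad g\in L^3_{\tan}.
$$

The proof is in Appendix A. Now let $u$ solve (1.2), and let $\theta\in C_c^\infty(0,T)$. The field $\int\theta u\,dt$ solves the stationary system with force $\nu^{-1}\int(\theta F+\theta'u)\,dt\in L^{3/2}$. Lemma 2.1 therefore defines $\partial_nu$ and $\omega=n\times\partial_nu$ as distributions on $(0,T)$ with values in $L^2(\Gamma)$. For regular solutions these are the usual traces.

### 2.4. Change of variables and scaling

If $u$ solves (1.2), then $\tilde u(s)=u(s/\nu)$ solves it on $(0,\nu T)$ with unit viscosity and force $\tilde F(s)=\nu^{-1}F(s/\nu)$. Moreover,
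$$
\|\nabla\tilde u\|_2^2=D,\qquad\|\tilde F/d\|_1=\|F/d\|_1,\qquad\iint|\nu\partial_nu|^{3/2}=\nu^{1/2}\iint|\partial_n\tilde u|^{3/2}. \tag{2.5}
$$
Under the Navier–Stokes scaling $u\mapsto\rho u(\rho x,\rho^2t)$, the integral of $|\omega|^q$ over the wall is multiplied by $\rho^{2q-4}$, and $D$ by $\rho^{-1}$. Thus $3/2$ is the only exponent for which (1.1) is scale invariant.

### 2.5. Vector potentials and solenoidal cutoffs

We need a vector potential that is local near the wall. It is an averaged homotopy operator of the kind used in [2, 5]. The next two lemmas are proved in Appendix A.

**Lemma 2.2.** *There are constants $r_*,C_0>0$ and linear operators $\mathcal T,\mathcal L$ such that every $\psi\in L^2_\sigma$ satisfies*
$$
\psi=\operatorname{curl}\mathcal T\psi+\mathcal L\psi,\qquad\mathcal L\psi\in C^\infty_{c,\sigma}(\Omega),\qquad\mathcal L\psi=0\ \text{ on }\Omega_{r_*}.
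$$
*Here $\mathcal T\psi(x)=\int_\Omega k(y,x-y)\psi(y)\,dy$, with $|\nabla_y^a\nabla_h^bk(y,h)|\lesssim|h|^{-2-b}$ on $\mathbb R^3\times(\mathbb R^3\setminus\{0\})$. For $y\in\Omega$, the kernel $k(y,x-y)$ vanishes unless $x\in\Omega$ and $|x-y|\le C_0d(x)$. Consequently, for $1\le q\le\infty$ and with $\rho=d(x)$,*
$$
\|\mathcal T\psi\|_{L^q(\Omega_r)}\lesssim r\|\psi\|_{L^q(\Omega_{(1+C_0)r})}, \tag{2.6}
$$
$$
|\mathcal T\psi|_{m,\rho}(x)\lesssim\int_{B(x,\rho/4)}\frac{|\psi|_{m,\rho}(y)}{|x-y|^2}\,dy+\rho^{-2}\int_{B(x,C\rho)}|\psi|. \tag{2.7}
$$

**Lemma 2.3.** *Let $v$ be a smooth $L^2_\sigma$-valued function of $t$ that solves $-\partial_tv-\Delta v+\nabla q=0$ in $\Omega$. Then, with $\rho=d(x)$,*
$$
\big(|v|_{m,\rho}+\rho^{-1}|\mathcal Tv|_{m,\rho}\big)(x,t)\lesssim\sum_{l\le m+1}\rho^{2l}\Big(\rho^{-3}\int_{B(x,C\rho)}|\partial_t^lv(y,t)|^2dy\Big)^{1/2}.
$$
*In particular, the bound holds for solutions of $\lambda v-\Delta v+\nabla q=0$, with $|\lambda|^l$ in place of $\partial_t^l$.*

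Fix $0<r_0<r_*/4$, and put $r_j=2^{-j}r_0$ for $j\ge0$. Choose smooth functions $\zeta_j$ with $\zeta_j=1$ where $d\le r_j$, $\zeta_j=0$ where $d\ge2r_j$, and $|\zeta_j|_{m,r_j}\lesssim1$. As in the constructions of Hopf [10] and Kato [12], define
$$
K_j\psi=\psi-\operatorname{curl}(\zeta_j\mathcal T\psi)=(1-\zeta_j)\psi-\nabla\zeta_j\times\mathcal T\psi .
$$
This field is solenoidal, vanishes on $\Omega_{r_j}$, and equals $\psi$ where $d>2r_j$. By (2.6),
$$
\|\psi-K_j\psi\|_q\lesssim\|\psi\|_{L^q(\Omega_{Cr_j})}. \tag{2.8}
$$

Fix an integer $j_0$ with $2^{j_0}\ge2(1+C_0)$, and set $\widetilde K_j=K_{j+j_0}$. By (2.6), $\widetilde K_j\psi=\psi$ whenever $\psi$ vanishes on $\Omega_{r_j}$.

Finally, suppose that $f\in C_c^\infty(\Omega)$ is a gradient on $\{d>2r_0\}$. Then $\int f\cdot\mathcal L\psi=0$, so
$$
\int_\Omega f\cdot\psi=\int_\Omega\operatorname{curl}f\cdot\mathcal T\psi,\qquad\psi\in L^2_\sigma. \tag{2.9}
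$$

## 3. Extension of Tangential Boundary Data

We first treat a single time frequency and then sum over dyadic frequency bands.

### 3.1. The resolvent problem

For $g\in L^3_{\tan}$, set
$$
S(\lambda)g=Sg-\lambda(\lambda+A)^{-1}Sg .
$$
This field solves $\lambda v-\Delta v+\nabla q=0$. For $j\ge1$, let
$$
Z_j=\{\lambda:|\arg\lambda|<3\pi/4,\ \tfrac1{16}<r_j^2|\lambda|<8\}.
$$
Let $Z_0$ be the union of $\{|\arg\lambda|<3\pi/4,\ r_0^2|\lambda|<8\}$ and a small disc about $0$ on which $(\lambda+A)^{-1}$ is uniformly bounded. Put $\varrho_j=1+d/r_j$.

**Lemma 3.1.** *For $j\ge0$, $\lambda\in Z_j$ and $\rho>0$,*
$$
\|S(\lambda)g\|_{L^3(\Omega)}\lesssim r_j^{1/3}\|g\|_3,\qquad\|S(\lambda)g-Sg\|_{L^3(\Omega_\rho)}\lesssim\rho\,r_j^{-2/3}\|g\|_3. \tag{3.1}
$$
*Moreover, there are operators $\mathcal W_j(\lambda)$, analytic on $Z_j$, such that for every $m$,*
$$
K_jS(\lambda)g=\mathbb P\,\mathcal W_j(\lambda)g,\qquad\big\|\varrho_j^4\,|\mathcal W_j(\lambda)g|_{m,r_j}\big\|_{L^3(\Omega)}\lesssim r_j^{1/3}\|g\|_3. \tag{3.2}
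$$

*Proof.* For $j=0$, take $\mathcal W_0(\lambda)=K_0S(\lambda)$. All claims then follow from (P3), (2.1) and Lemma 2.3. Let $j\ge1$, write $r=r_j$, and normalize $\|g\|_3=1$.

Since $K_jSg\in C^\infty_{c,\sigma}$, we have $S(\lambda)g=(Sg-K_jSg)+\varphi$, where
$$
\varphi=-(\lambda+A)^{-1}\big[\lambda(Sg-K_jSg)+\Delta K_jSg\big].
$$
By (2.8) and (2.4), $\|Sg-K_jSg\|_3\lesssim r^{1/3}$. Applying Lemma 2.3 and (2.4) on the shells $d\approx2^ir$ gives
$$
\|\Delta K_jSg\|_3\lesssim\sum_{i\ge0}(2^ir)^{-2+1/3}\lesssim r^{-5/3}.
$$
Hence (P3) yields $\|\varphi\|_3+r\|\nabla\varphi\|_3\lesssim r^{1/3}$, which proves the first bound in (3.1).

For $\rho\ge r$, the second bound follows from the first and (2.4). For $\rho<r$, we have $S(\lambda)g-Sg=\varphi$ on $\Omega_\rho$, and (2.1) applies.

Next set
$$
R=K_jS(\lambda)g,\qquad f=(\lambda-\Delta)R,\qquad h=\operatorname{curl}f .
$$
These fields belong to $C^\infty_{c,\sigma}$, and $f$ is a gradient where $d>2r$. Thus $h$ is supported in $\{r\le d\le2r\}$. By Lemma 2.3 and (3.1), for every $m$,
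$$
\big\||h|_{m,r}\big\|_3\lesssim r^{-3+1/3}.
$$
By (2.9), $f=\mathbb P\mathcal T^*h$, where $\mathcal T^*h(y)=\int k(y,\xi)^{\top}h(y+\xi)\,d\xi$. Therefore $R=\mathbb P\,\mathcal W_j(\lambda)g$ with
$$
\mathcal W_j(\lambda)g:=\lambda^{-1}(\mathcal T^*h+\Delta R).
$$

In $\Omega$, the field $\mathcal T^*h$ vanishes outside $\Omega_{Cr}$, and only $|\xi|\le2C_0r$ contributes to its integral. Differentiation and Young's inequality give $\||\mathcal T^*h|_{m,r}\|_3\lesssim r^{-2+1/3}$.

Also $(\lambda-\Delta)\Delta R=-\operatorname{curl}h$ in $\mathbb R^3$. Hence $\Delta R$ is the convolution of $\operatorname{curl}h$ with a kernel bounded by $|x|^{-1}e^{-c|x|/r}$. For $y\in\operatorname{supp}h$ we have $\varrho_j(x)\lesssim1+|x-y|/r$. Young's inequality then gives $\|\varrho_j^4|\Delta R|_{m,r}\|_3\lesssim r^{-2+1/3}$.

This proves (3.2). Analyticity follows from the formula for $\mathcal W_j$ and these bounds. ∎

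### 3.2. The time-dependent extension

Let $g$ be a Schwartz function on $\mathbb R$ with values in $L^3_{\tan}$. From now on, $\|g\|_3$ is its norm in $L^3(\mathbb R\times\Gamma)$. Define
$$
E(t)=Sg(t)+\int_t^\infty e^{-(s-t)A}S\partial_sg(s)\,ds. \tag{3.3}
$$
Equivalently, $\hat E(\sigma)=S(-i\sigma)\hat g(\sigma)$. Thus $E$ is a Schwartz function with values in $L^3_\sigma$, and $-\partial_tE-\Delta E+\nabla q=0$.

Fix an even $\vartheta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For any function $v$ of time, let $v_{\le j}$ have Fourier transform $\vartheta(r_j^2\sigma)\hat v(\sigma)$. Put $v_{\le-1}=0$ and $v_j=v_{\le j}-v_{\le j-1}$. Interpolation between $L^2$ and $L^\infty$ gives
$$
\sum_{j\ge0}\|g_j\|_3^3\lesssim\|g\|_3^3. \tag{3.4}
$$

Consider an operator family that is analytic on $Z_j$ and bounded there by $b$. Restrict it to $\lambda=-i\sigma$ and multiply by a smooth cutoff, at scale $r_j^{-2}$, that equals one on the spectrum of $g_j$. By Cauchy's estimates, the result is the Fourier transform of an operator-valued kernel with $L^1$ norm $\lesssim b$. The same holds after multiplication by $(r_j^2\lambda)^l$.

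Lemma 3.1 therefore provides fields $W_j(x,t)$ such that
$$
K_jE_j=\mathbb PW_j=\widetilde K_j\mathbb PW_j,\qquad\big\|\varrho_j^4\,r_j^{2l}|\partial_t^lW_j|_{m,r_j}\big\|_{L^3(\mathbb R\times\Omega)}\lesssim r_j^{1/3}\|g_j\|_3, \tag{3.5}
$$
and it also gives
$$
\|E_j-Sg_j\|_{L^3(\mathbb R\times\Omega_\rho)}\lesssim\rho\,r_j^{-2/3}\|g_j\|_3. \tag{3.6}
$$

**Lemma 3.2.** *There is a function $G\ge0$ on $\Gamma\times\mathbb R$, with $\|G\|_3\lesssim\|g\|_3$, that has the following property. If $r_k/2\le d(x)\le2r_k$, $|x-z|\le10r_k$ and $|t-s|\le10r_k^2$, then for all $l,m$,*
$$
r_k^{2l}\big(|\partial_t^lE_{\le k}|_{m,r_k}+r_k^{-1}|\partial_t^l\mathcal TE_{\le k}|_{m,r_k}\big)(x,t)\lesssim G(z,s).
$$

*Proof.* For a large fixed $C_1$, let
$$
\mathcal A_kv(z,t)=\Big(r_k^{-3}\int_{B(z,C_1r_k)}|v(y,t)|^2dy\Big)^{1/2},\qquad G_0=\sup_{k\ge0}\mathcal A_kE_{\le k}.
$$
Let $M_t$ and $M_\Gamma$ be the Hardy–Littlewood maximal operators in time and on $\Gamma$, and set $G=M_tG_0$.

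The field $r_k^{2l}\partial_t^lE_{\le k}$ is the convolution in time of $E_{\le k}$ with a fixed Schwartz kernel rescaled to length $r_k^2$. So the pointwise bound follows from Lemma 2.3 and Minkowski's inequality. It remains to estimate $\|G_0\|_3$.

Write $E_{\le k}=Sg_{\le k}+v^{(k)}$. We have $NSg_{\le k}\lesssim H:=M_t(NSg)$. By (2.2),
$$
\sup_k\mathcal A_kSg_{\le k}\lesssim\big(M_\Gamma(H^2)\big)^{1/2},
$$
and the $L^3$ norm of the right side is $\lesssim\|g\|_3$ by (P1). For the other term, Jensen's inequality, (3.6) and (3.4) give
$$
\sum_k\|\mathcal A_kv^{(k)}\|_3^3\lesssim\sum_kr_k^{-1}\|v^{(k)}\|^3_{L^3(\mathbb R\times\Omega_{C_1r_k})}\lesssim\sum_k\Big(\sum_{j\le k}2^{-2(k-j)/3}\|g_j\|_3\Big)^3\lesssim\|g\|_3^3.\qquad∎
$$

Define
$$
U_k=(K_{k+1}-K_k)E_{\le k}=\operatorname{curl}\big((\zeta_k-\zeta_{k+1})\mathcal TE_{\le k}\big).
$$
Telescoping gives, for $0\le J\le J'$,
$$
K_{J'+1}E_{\le J'}-K_JE_{\le J-1}=\sum_{k=J}^{J'}U_k+\sum_{j=J}^{J'}K_jE_j. \tag{3.7}
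$$
We call the first sum the *local part* and the second the *potential part*. By (2.8), $K_{J'+1}E_{\le J'}(t)\to E(t)$ in $L^3(\Omega)$ as $J'\to\infty$, for each $t$ and with a bound independent of $t$.

## 4. The Trace Inequality for Unit Viscosity

Write $\langle F,\varphi\rangle=\int_{\mathbb R}\int_\Omega F\cdot\varphi$. In Sections 4.1 and 4.2 we assume that $u\in L^2(\mathbb R;L^2_\sigma)$, $w\in L^2(\mathbb R\times\Omega)$ and $F\in L^1(\mathbb R;L^{3/2})$ satisfy
$$
\langle F,\varphi\rangle=\iint(-u\cdot\partial_t\varphi+w\cdot\operatorname{curl}\varphi) \tag{4.1}
$$
for all solenoidal $\varphi\in C_c^\infty(\mathbb R\times\Omega)$. By truncation in time and mollification, (4.1) extends to solenoidal $\varphi\in H^1(\mathbb R\times\Omega)\cap L^\infty(\mathbb R;L^3)$ that vanish on some $\mathbb R\times\Omega_r$. Put
$$
e=\frac{|u|}d+|w|,\qquad M=\iint\frac{|F|}d,\qquad H_J=\iint\min(1,r_J/d)^2e^2,
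$$
and assume that $M$ and $H_0$ are finite.

**Proposition 4.1.** *For $J\ge0$, and $g,E$ as in Section 3.2,*
$$
|\langle F,E-K_JE_{\le J-1}\rangle|\lesssim(MH_J)^{1/3}\|g\|_3 .
$$

For the proof we normalize $\|g\|_3=1$ and fix $J'\ge J$ and a threshold $\Lambda>0$. We will show that the pairing of $F$ with each sum in (3.7) is bounded by a multiple of
$$
\Lambda M+\Lambda^{-1/2}H_J^{1/2}. \tag{4.2}
$$

### 4.1. The local part

**Lemma 4.2.** *The quantity $|\langle F,\sum_{k=J}^{J'}U_k\rangle|$ is bounded by a multiple of (4.2).*

*Proof.* For each $k$, take a smooth lattice partition of unity $\{\chi_Q\}$ on $\mathbb R^3\times\mathbb R$, parabolically rescaled to size $r_Q=r_k$. Each support $Q$ is the product of a ball of radius $r_k$ and an interval $I_Q$ of length $2r_k^2$. Then $U_k=\sum_QU_Q$, where
$$
U_Q=\operatorname{curl}\big(\chi_Q(\zeta_k-\zeta_{k+1})\mathcal TE_{\le k}\big).
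$$
Each $U_Q$ is a solenoidal test field on whose support $d\approx r_Q$. These supports have bounded overlap over all $Q$ and $k$.

If $U_Q\neq0$, choose $z_Q\in\Gamma$ within $2r_k$ of the spatial support of $U_Q$, and put
$$
Q^\flat=(\Gamma\cap B(z_Q,r_k))\times I_Q,\qquad a_Q=\inf_{Q^\flat}G.
$$
For fixed $k$, the sets $Q^\flat$ have measure $\approx r_k^4$ and bounded overlap. By Lemma 3.2,
$$
|U_Q|+r_Q|\nabla U_Q|+r_Q^2|\partial_tU_Q|\lesssim a_Q .
$$

The sum of $|U_Q|$ over the boxes with $r_Qa_Q\le\Lambda$ is $\lesssim\Lambda/d$. These boxes contribute at most $C\Lambda M$.

For the remaining boxes, (4.1) gives $|\langle F,U_Q\rangle|\lesssim a_Qr_Q^{3/2}\|e\|_{L^2(\operatorname{supp}U_Q)}$. Moreover,
$$
\sum_{r_Qa_Q>\Lambda}a_Q^2r_Q^3\lesssim\int_{\mathbb R}\int_\Gamma G^2\sum_{k:\,r_kG>\Lambda}r_k^{-1}\lesssim\Lambda^{-1}\|G\|_3^3\lesssim\Lambda^{-1}.
$$
All the supports lie in $\{d\le2r_J\}$, so the Cauchy–Schwarz inequality completes the proof. ∎

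### 4.2. The potential part

The fields $K_jE_j$ are not supported near the wall, and their contributions from different scales add up. We therefore need a selection of pieces whose amplitudes are summable over $j$.

Let $\mathcal I_j$ be the family of intervals $r_j^2[i,i+1)$, $i\in\mathbb Z$. Write $\mathcal I=\bigcup_{j\ge0}\mathcal I_j$ and $r_I=|I|^{1/2}$. Any two of these intervals are nested or disjoint. The counting argument in the next lemma is of the type used by Cohen, Dahmen, Daubechies and DeVore [4].

**Lemma 4.3.** *Let $\alpha_I\ge0$ satisfy $m:=\sum_{I\in\mathcal I}r_I^{-1}\alpha_I^3<\infty$. Let $\mu$ be the measure that places the mass $r_I^{-1}\alpha_I^3$ at the center of each $I$. Call $I$ good if $\mu(7I)\le r_I^{-1}\Lambda^3$, and bad otherwise. Then*
$$
\sup_t\sum_{I\ \mathrm{good},\ t\in3I}\alpha_I\lesssim\Lambda,\qquad\sum_{I\ \mathrm{bad}}r_I^{-1}\alpha_I^2\lesssim\frac m\Lambda .
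$$

*Proof.* Fix $t$, and let $I_0$ be a longest good interval with $t\in3I_0$. Every interval in the first sum has its center in $7I_0$, and there are boundedly many of each length. By Hölder's inequality, the sum is at most
$$
\mu(7I_0)^{1/3}\Big(\sum r_I^{1/2}\Big)^{2/3}\lesssim(r_{I_0}^{-1}\Lambda^3)^{1/3}\,r_{I_0}^{1/3}=\Lambda .
$$

Next let $\mathcal B=\{I:\mu(I)>r_I^{-1}\Lambda^3/7\}$. The lengths in $\mathcal B$ are bounded below, so each member contains a minimal member. The minimal members are disjoint, and $r_I^{-1}$ is halved on passing from an interval to its parent. Hence $\sum_{\mathcal B}r_I^{-1}\le14m\Lambda^{-3}$.

If $I$ is bad, then one of the seven intervals of length $|I|$ that make up $7I$ belongs to $\mathcal B$. Thus $\sum_{\rm bad}r_I^{-1}\lesssim m\Lambda^{-3}$, and Hölder's inequality gives the second claim. ∎

For $z\in\Gamma$, put
$$
\gamma_j(z)=\{x\in\Omega:|x-z|<3(d(x)+r_j)\}.
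$$
On this set $\varrho_j(x)\approx1+|x-z|/r_j$. For fixed $x$, the set $\{z:x\in\gamma_j(z)\}$ has measure $\approx r_j^2\varrho_j(x)^2$.

**Lemma 4.4 (Pointwise bound).** *Let $b_j\ge0$ be functions on $\Gamma$ with $\sum_jb_j\le\Lambda$. Let finitely many Lipschitz fields $Y_j$ on $\Omega$ satisfy*
$$
|Y_j|_{1,r_j}(x)\le r_j^{-3}\varrho_j(x)^{-5}\int_{\{z:\,x\in\gamma_j(z)\}}b_j(z)\,dz. \tag{4.3}
$$
*Then $\sum_j|\widetilde K_j\mathbb PY_j|\lesssim\Lambda/d$.*

*Proof. Step 1: a Carleson measure.* By (4.3),
$$
|Y_j|_{1,r_j}\lesssim\Lambda r_j^{-1}\varrho_j^{-3}. \tag{4.4}
$$
Let $z_0\in\Gamma$ and $\rho>0$. The indices with $r_j>\rho$ contribute at most $C\Lambda/\rho$ to $\sum_j|Y_j|$. If $r_j\le\rho$, then Fubini's theorem and the bound $\int_{\gamma_j(z)}\varrho_j^{-5}\lesssim r_j^3$ give
$$
\int_{B(z_0,\rho)}|Y_j|\lesssim\int_{\Gamma\cap B(z_0,7\rho)}b_j .
$$
Summing, we obtain $\int_{B(z_0,\rho)}\sum_j|Y_j|\lesssim\Lambda\rho^2$.

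*Step 2: smooth averages.* Let $x\in\Omega$ and $\rho=d(x)$. Let $\beta\in C_c^\infty(B(x,C\rho);\mathbb R^3)$ satisfy $|\beta|_{2,\rho}\lesssim\rho^{-3}$. We claim that
$$
\sum_j\Big|\int_\Omega\beta\cdot\mathbb PY_j\Big|\lesssim\Lambda/\rho. \tag{4.5}
$$
The whole-space projection $\beta_0=\beta-\nabla\Delta^{-1}\operatorname{div}\beta$ satisfies $|\beta_0(y)|\lesssim(\rho+|y-x|)^{-3}$. Therefore $\|N\beta_0\|_1\lesssim\rho^{-1}$.

In $\Omega$ we have $\mathbb P\beta=\beta_0-\nabla h$, where $h$ is harmonic and $\partial_nh=\beta_0\cdot n$. This datum has mean zero. Decomposing it on dyadic annuli about $x$ writes it as a sum of atoms as in (P4), with coefficients $O(2^{-i}\rho^{-1})$, $i\ge0$. Hence $\|N\mathbb P\beta\|_1\lesssim\rho^{-1}$. Now (4.5) follows from the symmetry of $\mathbb P$, Step 1 and (2.3).

*Step 3: pointwise values.* Let $\psi_j=\mathbb PY_j$, so that $-\Delta\psi_j=\operatorname{curl}\operatorname{curl}Y_j$ in $\Omega$. Let $\eta$ be a standard radial bump of mass one supported in $B(x,\rho/2)$. Then $\delta_x-\eta=-\Delta\Phi$, where $\Phi$ is supported in the same ball and $|\nabla\Phi(y)|\lesssim|y-x|^{-2}$. Consequently
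$$
|\psi_j(x)|\le\Big|\int\eta\,\psi_j\Big|+C\rho\sup_{B(x,\rho/2)}|\nabla Y_j|.
$$
By (4.4), the last term is $\lesssim\Lambda r_j\rho^{-2}$. Together with (4.5), this gives, for any fixed $C$,
$$
\sum_{j:\,r_j\le Cd(x)}|\psi_j(x)|\lesssim\Lambda/d(x). \tag{4.6}
$$
This bounds the terms $(1-\zeta_{j+j_0})\psi_j$ in $\widetilde K_j\psi_j$.

At a given $x$, the term $\nabla\zeta_{j+j_0}\times\mathcal T\psi_j$ is nonzero for at most two indices $j$, and these have $r_j\approx\rho$. Split the kernel $k(y,x-y)$ with a smooth cutoff in $y$ that is supported in $B(x,\rho/2)$ and equals one on $B(x,\rho/4)$. The near part contributes $O(\Lambda)$ to $\mathcal T\psi_j(x)$, by (4.6). On $\Omega$, each row of the far part equals $\rho\beta$ with $\beta$ as in Step 2, so it also contributes $O(\Lambda)$. Since $|\nabla\zeta_{j+j_0}|\lesssim1/\rho$, the lemma follows. ∎

For a time-dependent field $Y$, write $[Y]_j=|Y|+r_j|\nabla Y|+r_j^2|\partial_tY|$.

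**Lemma 4.5 (Energy bound).** *If $[Y]_j\in L^2\cap L^\infty(\mathbb R\times\Omega)$, then*
$$
|\langle F,\widetilde K_j\mathbb PY\rangle|\lesssim r_j^{-1}\big\|\varrho_j^2[Y]_j\big\|_2\,\big\|\min(d/r_j,r_j/d)\,e\big\|_2 .
$$

*Proof.* Let $r=r_{j+j_0}\approx r_j$, $\psi=\mathbb PY$ and $\varphi=\widetilde K_j\psi$. The field $\operatorname{curl}\varphi$ vanishes where $d<r$ and equals $\operatorname{curl}Y$ where $d>2r$.

At each time, $\operatorname{div}\psi=0$, $\operatorname{curl}\psi=\operatorname{curl}Y$ and $\|\psi\|_2\le\|Y\|_2$. The interior div–curl estimate and (2.7) therefore give
$$
\|\operatorname{curl}\varphi\|_{L^2(r\le d\le2r)}\lesssim r^{-1}\big\||Y|_{1,r}\big\|_{L^2(\Omega)} .
$$
Together with (2.8), this shows that $\varphi$ is admissible in (4.1). It also gives the stated bound for the term containing $w$.

Since $u(t)\in L^2_\sigma$,
$$
\iint u\cdot\partial_t\varphi=\iint u\cdot\partial_tY-\iint u\cdot(I-\widetilde K_j)\mathbb P\partial_tY .
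$$
The last integrand is supported where $d\le2r$. By (2.8), both terms are $\lesssim\|\varrho_j^{-2}u\|_2\|\varrho_j^2\partial_tY\|_2$. Finally, $\varrho_j^{-2}|u|\le r_j\min(d/r_j,r_j/d)\,e$. ∎

**Lemma 4.6.** *The quantity $|\langle F,\sum_{j=J}^{J'}K_jE_j\rangle|$ is bounded by a multiple of (4.2).*

*Proof.* For $z\in\Gamma$ and $I\in\mathcal I_j$, define
$$
\alpha_I(z)=r_j\sup\{\varrho_j(x)^3[W_j]_j(x,t):x\in\gamma_j(z),\ t\in3I\}.
$$
Sobolev's inequality at scale $r_j$ in space and $r_j^2$ in time gives
$$
\frac{\alpha_I(z)^3}{r_j^{3}}\lesssim r_j^{-5}\int_{5I}\int_{\{x\in\Omega:\,|x-z|<7(d+r_j)\}}\varrho_j^9\sum_{l\le2}\big(r_j^{2l}|\partial_t^lW_j|_{3,r_j}\big)^3 .
$$
Integration in $z$ produces a factor $\lesssim r_j^2\varrho_j^2$. By (3.5) and (3.4),
$$
\int_\Gamma\sum_{I\in\mathcal I}r_I^{-1}\alpha_I(z)^3\,dz\lesssim\sum_j\|g_j\|_3^3\lesssim1. \tag{4.7}
$$
Sobolev's inequality also shows that each $[W_j]_j$ is bounded. For almost every $z$, apply Lemma 4.3 to the sequence $\alpha_I(z)$. The selection is measurable in $z$ by its explicit definition.

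We transfer the selection to the interior by averaging over the wall at scale $d+r_j$. This is a continuous form of a Whitney decomposition stopped at a fixed scale, as used in [7]. Let $\pi_j(x,z)$ be the function $(3(d(x)+r_j)-|x-z|)_+$, normalized to have integral one in $z\in\Gamma$. It vanishes unless $x\in\gamma_j(z)$, and
$$
\pi_j+r_j|\nabla_x\pi_j|\lesssim(r_j\varrho_j)^{-2}.
$$
Let $\{\phi_I\}_{I\in\mathcal I_j}$ be a smooth partition of unity with $\operatorname{supp}\phi_I\subset3I$ and $|\phi_I'|\lesssim r_j^{-2}$. Set
$$
W_j'(x,t)=W_j(x,t)\int_\Gamma\pi_j(x,z)\sum_{I\in\mathcal I_j\ \text{good for }z}\phi_I(t)\,dz,\qquad W_j''=W_j-W_j'.
$$

For fixed $t$, the fields $W_j'$ satisfy (4.3) with $b_j(z)=C\sum\alpha_I(z)$, where the sum runs over the good $I\in\mathcal I_j$ with $t\in3I$. By Lemma 4.3, $\sum_jb_j\lesssim\Lambda$. Lemma 4.4 then gives
$$
\sum_{j=J}^{J'}|\langle F,\widetilde K_j\mathbb PW_j'\rangle|\lesssim\Lambda M .
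$$

The field $W_j''$ is given by the same formula with the bad intervals. By the Cauchy–Schwarz inequality in $z$,
$$
\varrho_j^4[W_j'']_j^2(x,t)\lesssim r_j^{-4}\varrho_j^{-4}\int_{\{z:\,x\in\gamma_j(z)\}}\ \sum_{I\in\mathcal I_j\ \text{bad for }z}\alpha_I(z)^2\,\mathbf 1_{3I}(t)\,dz .
$$
Since $\int_{\gamma_j(z)}\varrho_j^{-4}\lesssim r_j^3$ and $|I|=r_j^2$, Lemma 4.3 and (4.7) yield
$$
\sum_jr_j^{-2}\big\|\varrho_j^2[W_j'']_j\big\|_2^2\lesssim\int_\Gamma\sum_{I\ \text{bad for }z}r_I^{-1}\alpha_I(z)^2\,dz\lesssim\Lambda^{-1}.
$$
Also $\sum_{j\ge J}\min(d/r_j,r_j/d)^2\lesssim\min(1,r_J/d)^2$. Hence Lemma 4.5 gives
$$
\sum_{j=J}^{J'}|\langle F,\widetilde K_j\mathbb PW_j''\rangle|\lesssim\Lambda^{-1/2}H_J^{1/2}.
$$
By (3.5), $K_jE_j=\widetilde K_j\mathbb P(W_j'+W_j'')$, and the lemma follows. ∎

*Proof of Proposition 4.1.* Insert Lemmas 4.2 and 4.6 into (3.7), and let $J'\to\infty$ by dominated convergence. The infimum of (4.2) over $\Lambda>0$ is a constant times $(MH_J)^{1/3}$. ∎

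### 4.3. Estimates for the normal derivative

**Theorem 4.7 (Trace inequality when $\nu=1$).** *Let $u$ solve (1.2) with $\nu=1$. Then*
$$
\|\partial_nu\|_{L^{3/2}((0,T)\times\Gamma)}\lesssim\|\nabla u\|_2^{2/3}\big(\|F/d\|_1+\|u_0/d\|_1\big)^{1/3}. \tag{4.8}
$$
*Suppose in addition that $u_0=0$ and that $u$ and $F$ vanish for $t$ near $T$. Define $M$ and $H_J$ with $w=\operatorname{curl}u$. Then, for $J\ge1$,*
$$
\|\partial_nu\|_{L^{3/2}((0,T)\times\Gamma)}\lesssim(MH_J)^{1/3}+T^{1/6}r_J^{-1/2}\|\nabla u\|_{L^2((0,T)\times\Omega_{Cr_J})}. \tag{4.9}
$$

*Proof.* We may assume that the right sides are finite. Let $g$ be a finite sum of products $\theta(t)g^0(z)$, with $\theta\in C_c^\infty(0,T)$ and $g^0\in L^3_{\tan}$. Such fields are dense in $L^3(0,T;L^3_{\tan})$, and $\partial_nu$ is tangential. It therefore suffices to bound $\langle\partial_nu,g\rangle$ by $\|g\|_3$ times the right sides.

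By Section 2.3,
$$
\langle\partial_nu,g\rangle=-\int_0^T\!\!\int_\Omega(F\cdot Sg+u\cdot\partial_tSg).
$$
By (3.3), the field $\varphi=E-Sg$ is smooth in $t$ with values in $\operatorname{dom}(A)\subset V$. It vanishes for $t\ge T$ and solves $-\partial_t\varphi+A\varphi=\partial_tSg$. Using it in (1.2), we obtain
$$
\langle\partial_nu,g\rangle=-\int_0^T\!\!\int_\Omega F\cdot E-\int_\Omega u_0\cdot E(0). \tag{4.10}
$$

To prove (4.8), extend $u$, $w=\operatorname{curl}u$ and $F+u_0\delta_{t=0}$ by zero to $t<0$. Then reflect about $t=T$, evenly for $u$ and oddly for the other two. The extensions satisfy (4.1), as one sees by testing (1.2) with $\varphi(t)-\varphi(2T-t)$.

Mollify all three extensions in time. The resulting fields satisfy the hypotheses of Proposition 4.1. By (2.1) they obey
$$
H_0\lesssim\|\nabla u\|_2^2,\qquad M\le2\|F/d\|_1+2\|u_0/d\|_1 .
$$
Apply the proposition with $J=0$, and remove the mollification using the uniform continuity of $E$ in $L^3(\Omega)$. Since $E=0$ for $t\ge T$, the limiting pairing is (4.10) up to sign. This proves (4.8).

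To prove (4.9), extend $u$, $w$ and $F$ by zero to all times. By (4.10) and Proposition 4.1, it remains to estimate $\langle F,R\rangle$ for $R=K_JE_{\le J-1}$.

The field $f=(-\partial_t-\Delta)R$ is a gradient where $d>2r_J$. So $\operatorname{curl}f$ is supported in $\{r_J\le d\le2r_J\}$, and Lemma 3.2 with $k=J-1$ gives $\|\operatorname{curl}f\|_3\lesssim r_J^{-3+1/3}\|g\|_3$. By (4.1), (2.9) and (2.6),
$$
|\langle F,R\rangle|=\Big|\iint u\cdot f\Big|=\Big|\iint\mathcal Tu\cdot\operatorname{curl}f\Big|\lesssim r_J^{-5/3}\|u\|_{L^{3/2}((0,T)\times\Omega_{Cr_J})}\|g\|_3 .
$$
By Hölder's inequality and (2.1), the norm of $u$ on the right is $\lesssim r_J(Tr_J)^{1/6}\|\nabla u\|_{L^2((0,T)\times\Omega_{C'r_J})}$. This proves (4.9). ∎

## 5. Extension to General Viscosity and to the Navier–Stokes Equations

*Proof of Theorem 1.2.* Apply (4.8) to $\tilde u$ and use (2.5). ∎

*Proof of Theorem 1.1.* For $F=-u\cdot\nabla u$, Hardy's inequality (2.1) gives
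$$
\nu\|F/d\|_1\le\nu\|u/d\|_2\|\nabla u\|_2\lesssim D .
$$
The second estimate now follows from Theorem 1.2.

For the first, choose a smooth $\theta$ with $0\le\theta\le1$, $\theta(0)=0$, $\theta=1$ on $[t_0,T]$ and $|\theta'|\lesssim1/t_0$. Then $\theta u$ solves (1.2) with zero initial value and force $F_\theta=\theta F+\theta'u$. Moreover,
$$
\nu\|F_\theta/d\|_1\lesssim D+\nu t_0^{-1/2}\|u/d\|_2\lesssim D+(\nu D/t_0)^{1/2}\lesssim D+\nu/t_0. \tag{5.1}
$$
Apply Theorem 1.2 to $\theta u$. ∎

*Proof of Theorem 1.3.* Take $\theta\in C_c^\infty(0,T)$ with $0\le\theta\le1$, $\theta=1$ on $[t_0,T-t_0]$ and $|\theta'|\lesssim1/t_0$. Then (5.1) still holds. Choose $J\ge1$ with $r_J\approx c\,\varepsilon\delta$, where $c=c(\Omega)$ is so small that the layer in (4.9) lies in $\Omega_\delta$.

Apply (4.9) to the time rescaling of $\theta u$, which is defined on $(0,\nu T)$. Split the integral $H_J$ at $d=\delta/C$, with $C$ as in (2.1). This gives $H_J\lesssim D_\delta+\varepsilon^2D$. By (2.5),
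$$
\iint|\nu\theta\,\partial_nu|^{3/2}\lesssim H_J^{1/2}\big(\nu\|F_\theta/d\|_1\big)^{1/2}+\nu^{1/2}(\nu T)^{1/4}(\varepsilon\delta)^{-3/4}D_\delta^{3/4}.
$$
Together with (5.1), this is the asserted bound. ∎

*Proof of Corollary 1.4.* For (a), pass to a subsequence along which $D^\nu$ tends to its lower limit. Theorem 1.1, weak compactness and a diagonal argument give the limit $\tau$. Its bound follows from lower semicontinuity on $(t_0,T)\times\Gamma$ on letting $t_0\to0$.

For (b), take $\delta=c\nu$ in Theorem 1.3. Let $\nu\to0$ first, and then $\varepsilon\to0$. ∎

## 6. Conclusion and Discussion

We have shown that the energy dissipation controls the unaveraged wall shear stress in the scale-invariant space $L^{3/2}$, with a constant independent of the viscosity. The wall may have edges and corners. In particular, for Leray–Hopf solutions with bounded initial energy, every inviscid limit of the skin friction is an $L^{3/2}$ function, so it cannot concentrate on edges or on any other null set. This limit is zero unless energy is dissipated anomalously in Kato's layer.

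Some features of [18, 19] are not recovered here. Those papers have a universal leading constant, [18] includes two-dimensional and periodic channels, and [19] allows an $L^{4/3}$ body force. The averaged estimate of [19] also involves only the dissipation in the layer, whereas Theorem 1.3 retains a factor of the total dissipation. In our proof that factor accounts for the pressure generated in the bulk, and we do not know whether it can be removed. Whether Kato's condition holds for general data is not addressed by these estimates.

## Appendix A. Proofs of the Lemmas in Section 2

*Proof of Lemma 2.1.* Let $(v_1,q_1)$ be the convolution of $f$ with the fundamental solution of the stationary Stokes system. By [3], $\nabla v_1$ and $q_1$ belong to $W^{1,3/2}_{\rm loc}(\mathbb R^3)$, so they have traces in $L^2(\Gamma)$.

The difference $v-v_1$ is the $H^1$ solution of the homogeneous system with datum $-v_1|_\Gamma\in W^{1,2}(\Gamma)$. By (P2), its gradient and its pressure have nontangential limits in $L^2(\Gamma)$. Adding the two contributions defines the traces of $\nabla v$ and $q$. The tangential derivatives cancel, so $\nabla v=\partial_nv\otimes n$. Taking the matrix trace gives $\partial_nv\cdot n=0$.

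Green's formula, applied to each of the two parts, gives for $\varphi\in H^1(\Omega)^3$
$$
\int_\Gamma(\partial_nv-qn)\cdot\varphi=\int_\Omega(\nabla v:\nabla\varphi-q\operatorname{div}\varphi-f\cdot\varphi).
$$
Take $\varphi=Sg$, where $g$ is Lipschitz and has zero flux. The first two terms on the right vanish. By (P1) and (2.2), the resulting identity extends to all $g\in L^3(\Gamma)^3$ with zero flux. For tangential $g$, the pressure drops out. ∎

*Proof of Lemma 2.2.* Patch together the inward directions of the Lipschitz charts, as in [9, Section 1.5]. This gives $X\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ and constants $c,s_0>0$ with the following property. For $y\in\overline\Omega$, $|\xi|\le c$ and $0<s\le s_0$, the point
$$
\Phi(y)=y+s(X(y)+\xi)
$$
lies in $\Omega$, and $d(\Phi(y))\ge cs$.

Let $\alpha\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ and $Y=X+\xi$. Direct differentiation gives
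$$
\frac{d}{ds}\big[\alpha(\Phi)\cdot D\Phi\,\psi\big]=(\operatorname{curl}\alpha)(\Phi)\cdot(Y\times D\Phi\,\psi)+\psi\cdot\nabla\big(\alpha(\Phi)\cdot Y\big).
$$
The last term has integral zero in $y$, because $\psi$ is divergence free in $\mathbb R^3$.

Integrate the identity in $y$, in $s\in(0,s_0)$, and in $\xi$ against a bump $\eta\in C_c^\infty(B(0,c))$ of mass one. Then replace the variable $\xi$ by $x=\Phi(y)$. This yields $\psi=\operatorname{curl}\mathcal T\psi+\mathcal L\psi$, where
$$
k(y,h)b=-\int_0^{s_0}s^{-4}\,\eta\big(h/s-X(y)\big)\;h\times(I+sDX(y))b\,ds,
$$
$$
\mathcal L\psi(x)=s_0^{-3}\int_\Omega\eta\big((x-y)/s_0-X(y)\big)(I+s_0DX(y))\psi(y)\,dy .
$$
The field $\mathcal L\psi$ is smooth and supported in $\{x\in\Omega:d\ge cs_0\}$. It is solenoidal by the identity just proved, and we take $r_*=cs_0$.

The integrand defining $k$ vanishes unless $|h|\lesssim s$, which gives the derivative bounds. For $y\in\Omega$ it also vanishes unless $y+h\in\Omega$ and $d(y+h)\ge cs$, which gives the support property. Young's inequality now proves (2.6).

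For (2.7), split $\psi$ with a cutoff that is supported in $B(x,\rho/4)$ and equals one on $B(x,\rho/8)$. Write the near part $\psi_1$ as $\int k(x-h,h)\psi_1(x-h)\,dh$ and differentiate under the integral. In the far part, differentiate the kernel. ∎

*Proof of Lemma 2.3.* The pressure is harmonic, so $\Delta^2v=-\Delta\partial_tv$ in $\Omega$. Rescale so that $\rho=1$. For concentric balls $B'\Subset B\subset B(x,1/2)$ and integers $a\ge0$, interior regularity for $\Delta^2$ gives
$$
\|v\|_{H^{a+2}(B')}\lesssim\|v\|_{L^2(B)}+\|\partial_tv\|_{H^a(B)} .
$$
The same inequality holds for every $\partial_t^lv$. Iteration and Sobolev's embedding bound $|v|_{m,\rho}$ on $B(x,\rho/4)$ by the right side of the lemma. The bound for $\mathcal Tv$ then follows from (2.7). For the last assertion, apply the result to $e^{-\lambda t}v(x)$ at $t=0$. ∎
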